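\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb}
\def\C{{\mathbb C}}\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}\def\P{{\mathbb P}}
\def\<{\langle}\def\>{\rangle}
\def\al{\alpha}\def\be{\beta}\def\la{\lambda}\def\ep{\varepsilon}\def\Om{\Omega}
\def\cH{{\mathcal H}}\def\cI{{\mathcal I}}\def\cP{{\mathcal P}}
\def\g{{\mathfrak g}}\def\k{{\mathfrak k}}\def\p{{\mathfrak p}}
\def\fu{{\mathfrak u}}\def\ft{{\mathfrak t}}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\slp}{sl}
\DeclareMathOperator{\wt}{wt}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\noindent{\bf Proof}\,\,}{\hfill$\Box$\medskip}

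\title{\bfseries Kaehler Geometry of Elliptic Orbits\\ and Horn's Problem for $U(p,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Horn's problem asks which spectra occur for matrices with sum zero, or with product one. For an indefinite unitary group the classical methods break down: the moment map is not proper, and the answer is not convex.

We solve both the additive and the multiplicative problem for the elliptic classes of $U(p,q)$, with any number of matrices and any arrangement of the eigenvalues. The solvable spectra form a finite union of convex polytopes, which we determine by a numerical recursion on the rank. For $U(p,1)$ we list the inequalities. Our starting point is the Kaehler structure which a real orbit acquires by hyperkaehler rotation. It also shows that the additive answer is polyhedral for every real semisimple group.
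\end{abstract}

\section{Introduction}\label{sec:1}

The possible spectra of Hermitian matrices with sum zero form a convex polyhedral cone. Horn proposed a recursion for its inequalities, which was established by Klyachko \cite{Kl} and Knutson-Tao \cite{KT}. The corresponding problem for products of unitary matrices was solved by Agnihotri-Woodward \cite{AW} and Belkale \cite{Be}. Behind these results lies the fact that an adjoint orbit of a compact group is a compact Kaehler manifold.

Now let the Hermitian form have signature $(p,q)$. A self-adjoint matrix is \emph{elliptic} if it is diagonalizable with real eigenvalues $a$. An element of $U(p,q)$ is \emph{elliptic} if it is diagonalizable with eigenvalues $e^{2\pi\sqrt{-1}a}$, $a\in\R/\Z$. In both cases there is an orthogonal basis of eigenvectors, $p$ positive and $q$ negative. The numbers $a$ thus fall into two multisets $S^+$ and $S^-$, and this \emph{signed spectrum} determines the conjugacy class.

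Fix $n\ge3$ and signed spectra $S=(S_i^+,S_i^-)_{1\le i\le n}$. We call $S$ \emph{additively} or \emph{multiplicatively solvable} if there are elliptic matrices with these signed spectra such that, respectively,
\begin{equation}\label{eq:horn}
A_1+\cdots+A_n=0\qquad\hbox{or}\qquad U_1\cdots U_n=1.
\end{equation}
Horn's problem for $U(p,q)$ is to find the solvable $S$.

The additive problem has been understood in the causal case, where $n=3$ and in two of the matrices $S^+$ lies entirely above $S^-$. Addition is then a proper map. See Weinstein \cite{We}, Foth \cite{Fo}, and Paradan \cite{Par}, who found the inequalities. The multiplicative problem has been studied in complex hyperbolic geometry by Falbel-Wentworth \cite{FW} and Paupert \cite{Pau}. For three elements of $PU(p,1)$, Marc-Zwecker \cite{MZ} showed that the answer is a finite union of convex polytopes and found them when $p=2$.

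Our way around the lack of properness comes from the work of Vergne \cite{Ve} and Brylinski \cite{Br} on real nilpotent orbits. Such an orbit is a complex submanifold of its complexification for a second complex structure of Kronheimer's hyperkaehler metric. Brylinski showed that the resulting Kaehler structure has a global potential, and that the moment map of the non-compact group is the moment map of the maximal compact subgroup plus the real part of a holomorphic map. This is her Triple Sum formula.

In \S\ref{sec:2} and \S\ref{sec:3} we set up the same structure for Horn's problem. The point is that, at a minimum of the potential on the set of solutions, the \emph{imaginary} part of the holomorphic map vanishes as well. So solvability becomes a question of semistability. In \S\ref{sec:4} we join this with Simpson's theorem, which plays the same role for products, and reduce both problems to chains of parabolic bundles. The polytopes appear in Theorem \ref{thm:poly}.

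Our main result is the recursion in Theorem \ref{thm:rec}, which decides solvability by Corollary \ref{cor:main}. It uses only sums of eigenvalues and an integer equation $\<\al,\be\>=0$, the analog of Horn's equation on index sets. For $q=1$, Theorem \ref{thm:hyp} gives a list of inequalities for each polytope, for all $p$ and $n$. In \S\ref{sec:8} we prove polyhedrality for all real semisimple groups. We do not treat non-elliptic classes, and our lists of inequalities are not claimed to be minimal.

We use several ideas from elsewhere. Hyperkaehler rotation was applied to polygons in $\mathfrak{su}(1,1)$ in \cite{BFGM} and to quiver varieties in \cite{CN}. The passage to chains is due to Simpson \cite{S2}. Moving the stability parameter of a chain to infinity is the method of Garc\'{\i}a-Prada, Heinloth and Schmitt \cite{GHS}, \cite{GH} for computing motives, extended to parabolic chains by Do \cite{Do}. It led to non-emptiness criteria in positive genus without marked points in \cite{BGGH}. We apply it to the number of components, which makes the recursion numerical. In \S\ref{sec:7} we adapt an argument of Schofield \cite{Sc}. Standard facts on parabolic bundles are collected in the Appendix.

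\section{A Linear Model}\label{sec:2}

In this section we rewrite the additive problem as a moment map equation on a vector space. For $q=0$ this is the star-shaped quiver of \cite{CG}.

A \emph{graded space} is a Hilbert space $V=V^+\oplus V^-$. Let $\ep=\pm1$ on $V^\pm$. We write $a^*$ for the Hilbert adjoint and $a^\dagger=\ep a^*\ep$ for the adjoint with respect to the indefinite form $(\ep v,w)$.

Let $\la_{i0}<\dots<\la_{im_i}$ be the distinct elements of $S_i^+\cup S_i^-$. Choose graded spaces $V_{ij}$ with
\[\dim V_{ij}^\pm=\#\{a\in S_i^\pm\mid a\ge\la_{ij}\}\]
and identify all the $V_{i0}$ with one space $V$. These are the vertices $v$ of a star with center $0$. Let $X$ be the space of collections $a$ of arbitrary linear maps $a_{ij}:V_{ij}\to V_{i,j-1}$, $1\le j\le m_i$. The product $G$ of the indefinite unitary groups of the vertices acts on $X$, with moment map
\[\Phi_v(a)=\sum_{\rm in}aa^\dagger-\sum_{\rm out}a^\dagger a .\]
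The sums run over the arrows entering and leaving $v$. Put $\theta_0=\sum_i\la_{i0}$, and $\theta_{ij}=\la_{ij}-\la_{i,j-1}>0$ for $j\ge1$.

\begin{lemma}\label{lem:model}
$S$ is additively solvable if and only if $\Phi(a)=-\theta$ for some $a\in X$.
\end{lemma}
\begin{proof}
Given the $A_i$, identify $V_{ij}$, with its indefinite form, with the sum of the eigenspaces of $A_i$ for eigenvalues $\ge\la_{ij}$. Then $a_{ij}=(A_i-\la_{i,j-1})^{1/2}|_{V_{ij}}$ solves the equation.

Conversely, given $a$, put $B_{ij}=\la_{ij}+a_{i,j+1}a_{i,j+1}^\dagger$, where $a_{i,m_i+1}=0$. We claim that $B_{ij}$ is elliptic and that its signed spectrum is the part of $S_i^\pm$ which is $\ge\la_{ij}$. This is clear for $j=m_i$. If it holds for some $j\ge1$, then $a_{ij}^\dagger a_{ij}=B_{ij}-\la_{i,j-1}$ has positive spectrum. So $\iota=a_{ij}(a_{ij}^\dagger a_{ij})^{-1/2}$ satisfies $\iota^\dagger\iota=1$. Now $B_{i,j-1}$ equals $\iota B_{ij}\iota^\dagger$ on the image of $\iota$ and $\la_{i,j-1}$ on its orthogonal complement. The claim follows. The equation at the center says $\sum_iB_{i0}=0$.
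\end{proof}

\section{The Triple Sum Formula and the Kaehler Potential}\label{sec:3}

Write each arrow as $a=u+b^*$, where $u$ is even and $b$ is odd for the gradings. Thus $b$ points away from the center. We give $X$ the new complex structure in which $u$ and $b$ are holomorphic coordinates. The $G$-invariant symplectic form ${\rm Im}\sum\tr a^\dagger a'$ is then Kaehler, with potential a multiple of
\[\rho(a)=\sum\tr a^*a .\]
The moment map $\mu$ of the maximal compact subgroup of $G$, and the holomorphic map $\Psi$ which accompanies it, are
\[
\mu_v=\sum_{\rm in}(uu^*-b^*b)-\sum_{\rm out}(u^*u-bb^*),\qquad
\Psi_v=\sum_{\rm in}ub-\sum_{\rm out}bu .
\]
Since $a^\dagger=u^*-b$, we get the counterpart of \cite[\S7]{Br}:
\begin{equation}\label{eq:triple}
\Phi=\mu-\Psi+\Psi^* .
\end{equation}
Here $\mu$ is even and $\Psi$ is odd.

\begin{proposition}\label{prop:min}
The equation $\Phi=-\theta$ has a solution if and only if the system $\mu=-\theta$, $\Psi=0$ has one.
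\end{proposition}
\begin{proof}
By (\ref{eq:triple}), $\Phi=-\theta$ means that $\mu=-\theta$ and $\Psi=\Psi^*$. The solution set is closed and $G$-stable. If it is non-empty, let $a$ minimize $\rho$ on it. Every collection $x=(x_v)$ of odd Hermitian operators lies in the Lie algebra of $G$. The derivative of $\rho$ along $x$ is
\[2\sum_v\tr x_v\Big(\sum_{\rm in}aa^*-\sum_{\rm out}a^*a\Big)=2\sum_v\tr x_v(\Psi_v+\Psi_v^*).\]
So $\Psi+\Psi^*=0$ at $a$, and hence $\Psi=0$.
\end{proof}

Given graded flags $V=V_{i0}\supset V_{i1}\supset\cdots\supset V_{i,m_i+1}=0$ of the dimensions fixed above, we define for $W\subset V$
\[\wt W=\sum_{i,j}\la_{ij}\dim (W\cap V_{ij})/(W\cap V_{i,j+1}).\]

\begin{theorem}\label{thm:flags}
$S$ is additively solvable if and only if there are such flags and odd operators $y_i$ on $V$ satisfying

{\rm(i)} $y_iV_{ij}\subset V_{i,j+1}$ and $\sum_iy_i=0$;

{\rm(ii)} $\wt V=0$, and $\wt W\le0$ for every graded subspace $W$ stable under all $y_i$.
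\end{theorem}
\begin{proof}
Regard $(u,b)$ as a representation of a quiver with vertices $(v,\pm)$. It is called semistable if $\theta(W)=\sum_v\theta_v\dim W_v$ vanishes on the whole representation and is $\le0$ on subrepresentations. By King's theorem (\cite{Ki}; see \cite{AG} for real $\theta$), this holds if and only if the closure of its orbit meets $\mu^{-1}(-\theta)$. So $S$ is solvable if and only if there is a semistable $(u,b)$ with $\Psi=0$.

Given one, put $y_i=u_{i1}b_{i1}$ and $\pi_{ij}=u_{i1}\cdots u_{ij}$. Then $\Psi=0$ gives $\sum y_i=0$ and $y_i\pi_{ij}=\pi_{i,j+1}b_{i,j+1}$. Hence the kernels of the $\pi_{ij}$ form a subrepresentation vanishing at the center. It is zero because $\theta_{ij}>0$. So we obtain flags satisfying (i). Conversely (i) defines a zero of $\Psi$, with $u$ the inclusions and $b$ the restrictions of the $y_i$.

In this situation every subrepresentation has $W_{ij}\subset W_0\cap V_{ij}$, so $\theta(W)\le\wt W_0$. Equality is attained for each graded $W_0$ stable under the $y_i$. Thus semistability is (ii).
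\end{proof}

\begin{example}\label{ex:11}\rm
Let $p=q=1$, $S_i^+=\{a_i\}$, $S_i^-=\{b_i\}$ and $\sum(a_i+b_i)=0$. If $\sum a_i=0$ we take $y_i=0$. If $\sum a_i>0$, some $y_i$ must be non-zero on $V^+$. This is possible exactly when $b_i>a_i$ for at least two indices $i$. The case $\sum a_i<0$ is symmetric. For $n=3$ we recover the reversed triangle inequality of Minkowski space.
\end{example}

\section{Higgs Bundles and Chains}\label{sec:4}

In this section we put the two problems into a common form. Fix distinct points $z_1,\dots,z_n\in\C\subset\P^1$. A \emph{bundle} will mean a parabolic bundle on $\P^1$ with these marked points, and $\deg$ is the parabolic degree.

The \emph{class} $e$ of a bundle consists of its multisets of weights $S_i(e)\subset\R/\Z$, each of size $\rk e$, and its degree, a real number congruent mod $\Z$ to the sum of all the weights. All such data occur. The Euler form is
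\begin{equation}\label{eq:chi}
\chi(e,f)=\rk e\,\rk f+\rk e\,\deg f-\rk f\,\deg e-\sum_i\sum_{a\in S_i(e),\,b\in S_i(f)}\{b-a\},
\end{equation}
where $\{x\}\in[0,1)$ is the fractional part. We write $E\to F\otimes\Om$ for a map with values in logarithmic $1$-forms whose residues strictly raise the weights.

A \emph{graded Higgs bundle} is $E=E^+\oplus E^-$ with maps $\phi:E^\pm\to E^\mp\otimes\Om$. It \emph{fits} $S$ if $\deg E=0$ and $E^\pm$ has weights $S_i^\pm$. It is then \emph{semistable} if all graded $\phi$-stable subbundles have degree $\le0$.

The additive problem is invariant under scaling. In discussing it we always assume that the absolute values of all the eigenvalues have sum $<1/2$, and we represent the weights by these small numbers.

\begin{theorem}\label{thm:higgs}
{\rm(i)} $S$ is multiplicatively solvable if and only if some semistable graded Higgs bundle fits $S$.

{\rm(ii)} $S$ is additively solvable if and only if there is one whose underlying vector bundles are trivial.
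\end{theorem}
\begin{proof}
(i) Elliptic classes are closed. So we may replace a solution by a point of the closed orbit in the closure of its $U(p,q)$-orbit, which is a reductive representation of $\pi_1(\P^1-\{z_i\})$. The non-abelian Hodge correspondence matches reductive representations in $U(p,q)$, whose local monodromies are elliptic with signed spectra $S$, with polystable graded Higgs bundles fitting $S$ (\cite{S1}, \cite{BGM}; see also \cite{TT}). Finally a semistable object has a polystable associated graded with the same classes. The sign convention in the exponent is immaterial, as we may take complex conjugates in (\ref{eq:horn}).

(ii) Higgs fields on the trivial bundle are the forms $\sum y_i\,dz/(z-z_i)$ with $y_i$ as in Theorem \ref{thm:flags}(i). A constant subbundle $W$ has degree $\wt W$. Any other subbundle has ordinary degree $\le-1$ and hence negative parabolic degree. Now apply Theorem \ref{thm:flags}.
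\end{proof}

The circle acting by $\phi\mapsto e^{\sqrt{-1}s}\phi$ takes the place of the Kronheimer-Vergne circle of \cite[\S8]{Br}. It leads us to \emph{chains}, that is, finitely supported sequences of bundles $E_k$ with maps $\phi_k:E_k\to E_{k+1}\otimes\Om$. The \emph{type} $\al=(\al_k)$ of a chain is its sequence of classes. For a non-increasing real sequence $t=(t_k)$ we put
\[\slp_t(\al)=\frac{\sum_k(\deg\al_k+t_k\rk\al_k)}{\rk\al},\qquad \rk\al=\sum_k\rk\al_k .\]
The numbers $t_k-t_{k+1}$ are the \emph{gaps} of $t$. A chain is \emph{$t$-semistable} if no subchain has larger slope $\slp_t$.

We grade a chain by the parity of $k$, so that it makes sense for a type to fit $S$. In the additive problem, we call a class \emph{linear} if its degree equals the sum of its weights. A type is linear if all its terms are.

\begin{proposition}\label{prop:chains}
$S$ is multiplicatively solvable if and only if some $0$-semistable chain fits $S$. It is additively solvable if and only if there is one of linear type.
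\end{proposition}
\begin{proof}
Given such a chain, filter it by the subbundles $\bigoplus_{j\ge k}E_j$. The associated graded of a $\phi$-stable subbundle is a subchain of the same degree. So the Higgs bundle is semistable. Suppose the type is linear and some $E_k$ is non-trivial. Then $E_k$ has a subbundle $F$ of ordinary degree $\ge1$, and the subchain $F\oplus\bigoplus_{j>k}E_j$ has positive degree, a contradiction.

For the converse we use Simpson's modifications \cite{S2}. Let $(E,\phi)$ be semistable and fit $S$. Consider finite decreasing filtrations by graded subbundles with $\phi F^j\subset F^{j-1}\otimes\Om$, and put $D(F)=\sum_j\deg F^j$. A repeated term is $\phi$-stable, so deleting it does not decrease $D$. Degrees of subbundles are bounded above and take finitely many values mod $\Z$. Hence $D$ attains a maximum, at $F$ say.

Let $G^j\subset{\rm gr}^j_FE$ be graded subbundles with $\phi G^j\subset G^{j-1}\otimes\Om$. Replacing $F^{j+1}$ by the preimage of $G^j$ in $F^j$ gives another admissible filtration and adds $\sum\deg G^j$ to $D$. So $\sum\deg G^j\le0$. Now ${\rm gr}_FE$ is the direct sum of two chains, whose $k$th terms are the parts of parity $k$ of ${\rm gr}^{-k}$ and of ${\rm gr}^{1-k}$. All their subchains have degree $\le0$, and so their direct sum is $0$-semistable and fits $S$. In the additive case we run this argument with constant subbundles.
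\end{proof}

\section{The Horn Polytopes}\label{sec:5}

\begin{lemma}\label{lem:bound}
Let $E$ be $t$-semistable of type $\al$, with all gaps $\le\gamma$. Then each Harder-Narasimhan slope $\nu$ of $E_k$ satisfies $|\nu+t_k-\slp_t\al|\le(n-2+\gamma)\rk\al$.
\end{lemma}
\begin{proof}
Arrange all the numbers $\nu+t_k$ in order. Their weighted mean is $\slp_t\al$. If two consecutive ones differed by more than $n-2+\gamma$, the Harder-Narasimhan pieces above the break would form a subchain by (\ref{eq:deg}). It would destabilize $E$.
\end{proof}

So the $t$-semistable chains of type $\al$ form a stack of finite type. In Proposition \ref{prop:chains} we may replace the chain by the sum of its stable factors and shift each by an even integer. A stable chain is supported on an interval. Hence we need only the finitely many types supported in $[0,p+q]$ with $|\deg\al_k|\le n(p+q)^2$.

A \emph{cell} is a set of $S$ on which the order of the elements of each $S_i^+\cup S_i^-$, including their coincidences, is constant. In the multiplicative problem we take these elements in $[0,1)$.

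\begin{theorem}\label{thm:poly}
In each cell the solvable $S$ form a finite union of relatively closed convex polyhedra. Each is defined by fixing the sum of all the eigenvalues and by inequalities
\begin{equation}\label{eq:ineq}
\sum_i\sum_{a\in I_i^+\cup I_i^-}a\le d,
\end{equation}
where $I_i^\pm\subset S_i^\pm$ have sizes independent of $i$, and $d\in\Z$. In the additive problem $d=0$.
\end{theorem}
\begin{proof}
Fix the ordinary degrees of the $E_k$ and the distribution of the weights among them. The stack of chains then does not change as $S$ moves in its cell. By Lemma \ref{lem:bound}, only finitely many irreducible components of these stacks are relevant. Semistability is open, so a component has a semistable point if and only if its very general point is semistable. This says that $\deg\al=0$ and that $\deg\be\le0$ for the types $\be$ of its subchains. These are inequalities (\ref{eq:ineq}), and for each choice of the $I_i^\pm$ only the least $d$ matters. In the additive problem only constant subchains matter.
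\end{proof}

The integers $d$ which matter are bounded. So the solvable set is a union of faces of an explicit finite arrangement of hyperplanes. It remains to say which faces occur.

\section{The Recursion}\label{sec:6}

In this section all gaps of $t$ are positive. Let $N(\al,t)$ be the number of connected components of the stack of $t$-semistable chains of type $\al$. We will compute it from the form
\[\<\al,\be\>=\sum_k\chi(\al_k,\be_k)+\sum_k\chi(\be_{k+1},\al_k).\]

A type is \emph{level} if it is supported on an interval and has constant rank there. It is \emph{linked} if it is a sum of level types $(\ell_k)$ on that interval with $\rk\ell_k=1$ and with $\chi(\ell_{k+1},\ell_k)<0$ for all consecutive terms. A \emph{Horn decomposition} of $\al$ for $t$ is an ordered sum $\al=\al^1+\dots+\al^m$, $m\ge1$, of non-zero types with
\[\slp_t\al^1>\dots>\slp_t\al^m\qquad\hbox{and}\qquad\<\al^i,\al^j\>=0\ \hbox{ for } i<j .\]

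\begin{theorem}\label{thm:rec}
{\rm(i)} For all $t'$ sufficiently close to $t$,
\[N(\al,t)=\sum N(\al^1,t')\cdots N(\al^m,t'),\]
summed over the Horn decompositions for $t'$ with all $\slp_t\al^j=\slp_t\al$.

{\rm(ii)} Suppose $\rk\al_k\ne\rk\al_{k+1}$, and $\al$ has non-zero terms both in positions $\le k$ and in positions $>k$. Then $N(\al,t)$ becomes zero when a sufficiently large constant is added to the $t_j$ with $j\le k$.

{\rm(iii)} Suppose $\al$ is level. Then $N(\al,t)$ has a constant value $N(\al,\infty)$ once all gaps are large. This value is zero unless $\al$ is linked. If $\al$ is linked, then
\[\sum N(\al^1,\infty)\cdots N(\al^m,\infty)=1,\]
summed over the Horn decompositions for $\slp_0$ into linked types on the same interval.
\end{theorem}

We need two lemmas.

\begin{lemma}\label{lem:ext2}
For chains $E$ and $F$ we have $\Ext^2(E,F)=0$ in each of these cases:

{\rm(a)} both are $t$-semistable and $\slp_tE<\slp_tF+\delta$, where $\delta$ is the least gap;

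{\rm(b)} both are level on the same interval, and the maps of $F$ on it are injective.
\end{lemma}
\begin{proof}
By \S\ref{ssec:chains}, the dual space consists of the maps $\psi_k:F_{k+1}\to E_k$ commuting with $\phi$. In (a), the image of a non-zero $\psi$ has slope $\ge\slp_tF$ as a quotient of $F$. As a subchain of $E$ its slope is larger by at least $\delta$, which is impossible. In (b), let the interval begin at $0$. Then $\psi_0\phi_0=0$, so $\psi_0=0$ as $\phi_0$ is generically onto. Inductively all $\psi_k$ vanish.
\end{proof}

In particular the stacks of $t$-semistable chains are smooth.

\begin{lemma}\label{lem:count}
Let $\mathcal X$ be an open substack of chains of type $\al$ on which $\Ext^2(E,E)=0$. Let $\al=\al^1+\dots+\al^m$, and let $\mathcal S_j$ be a non-empty open substack of chains of type $\al^j$. Assume that for $E^j\in\mathcal S_j$ all $\Ext^2(E^i,E^j)$ vanish, and that $\Hom(E^i,E^j)=0$ for $i<j$. Assume that each chain with an increasing filtration with quotients $E^1,\dots,E^m$ lies in $\mathcal X$, and that this filtration is unique.

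Then these chains form disjoint irreducible subsets of $\mathcal X$, one for each component of $\prod\mathcal S_j$. They have codimension zero if and only if $\<\al^i,\al^j\>=0$ for all $i<j$.
\end{lemma}
\begin{proof}
The stack of filtered chains is an iterated vector bundle stack over $\prod\mathcal S_j$. So it is smooth, has the same components, and has dimension $-\sum_{i\le j}\<\al^j,\al^i\>$. Its map to $\mathcal X$ is injective on points and bijective on automorphism groups. Since $\dim\mathcal X=-\<\al,\al\>$, the codimension is $-\sum_{i<j}\<\al^i,\al^j\>$. Each term $-\<\al^i,\al^j\>$ equals $\dim\Ext^1(E^i,E^j)\ge0$.
\end{proof}

If countably many such subsets partition the smooth stack $\mathcal X$, then each component of $\mathcal X$ contains exactly one of codimension zero.

\medskip
\noindent{\bf Proof of Theorem \ref{thm:rec}}\,\,
(i) The $t$-slopes of the types whose weights are taken from $\al$ have finitely many values mod $\Z$. So for $t'$ near $t$, strict inequalities among them persist for $t'$. It follows that a chain is $t$-semistable if and only if all its Harder-Narasimhan quotients for $t'$ have $t$-slope $\slp_t\al$. Their $t'$-slopes then differ by less than the least gap. By Lemma \ref{lem:ext2}(a), we may apply Lemma \ref{lem:count} to these filtrations, and (i) follows.

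(ii) Let $E$ be $t$-semistable of slope $\nu$. Let $K=\ker\phi_k$, and let $Q$ be the quotient of $E_{k+1}$ by the saturated image of $\phi_k$. Then $K$, placed in position $k$, is a subchain, and $Q$, placed in position $k+1$, is a quotient chain. Semistability and (\ref{eq:deg}) give
\begin{equation}\label{eq:KQ}
(t_k-\nu)\rk K+(\nu-t_{k+1})\rk Q\le\deg Q-\deg K\le C,
\end{equation}
where $C=\deg\al_{k+1}-\deg\al_k+(n-2)\rk\al$. Adding $s$ to the $t_j$, $j\le k$, adds $\kappa s$ to $\nu$ with $0<\kappa<1$. Both coefficients on the left tend to infinity. So for large $s$ we get $K=Q=0$, contrary to the assumption on ranks.

(iii) Let $\cI_\al$ be the stack of chains whose maps on the interval are injective. It is smooth by Lemma \ref{lem:ext2}(b). Up to twists by $\Om$, such a chain is a bundle followed by successive extensions by torsion sheaves of fixed classes. So $\cI_\al$ is irreducible or empty by \S\ref{ssec:stacks}.

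For $E\in\cI_\al$, saturated level subchains on the whole interval correspond to subspaces of the generic fibre, and the quotients again have injective maps. A non-zero map $L\to L'\otimes\Om$ of line bundles exists exactly when $\chi(L',L)<0$. Taking full flags in one direction and direct sums in the other, we see that $\cI_\al\neq\emptyset$ exactly when $\al$ is linked.

Call $E\in\cI_\al$ \emph{$\infty$-semistable} if none of these level subchains has larger $\slp_0$. We claim that for large gaps this is the same as $t$-semistability. If $E$ is $t$-semistable, then $\rk K=\rk Q$ in (\ref{eq:KQ}), so $(t_k-t_{k+1})\rk K\le C$ and $E\in\cI_\al$. On level subchains $\slp_t-\slp_0$ is constant, so $E$ is $\infty$-semistable.

Conversely let $E$ be $\infty$-semistable. For a level subchain $F$, (\ref{eq:deg}) applied to $F$ and $E/F$ bounds $|\deg F_{k+1}-\deg F_k|$ in terms of $\al$. Every subbundle of $E_k$ belongs to a level subchain, so its degree is bounded above in terms of $\al$. The ranks of any other subchain are non-decreasing and not constant. So the contribution of $t$ to its slope, minus that for $E$, tends to $-\infty$ with the least gap. This proves the claim.

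Now apply Lemmas \ref{lem:ext2}(b) and \ref{lem:count} to the Harder-Narasimhan filtrations by level subchains. As $\cI_\al$ has one component, we get (iii).
\hfill$\Box$\medskip

These rules determine $N$ by induction on $\rk\al$. Indeed, move $t$ along a ray into the range of (ii) or (iii), for which the proof gives effective bounds. There $N(\al,\cdot)$ is known in terms of smaller ranks. By (i) it can change only where a type with weights taken from $\al$ crosses $\al$ in slope, and this happens finitely often on the segment. At such a point we apply (i) on both sides. The term $m=1$ is $N(\al,t')$, and so the jump is expressed in terms of smaller ranks.

All the sums are effectively finite. In (i), Lemma \ref{lem:bound} bounds the degrees. In (iii), the differences $\deg\al^j_{k+1}-\deg\al^j_k$ are bounded as in the proof, and then $\<\al^i,\al^j\>=0$ bounds $\slp_0\al^i-\slp_0\al^j$ by (\ref{eq:chi}).

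Put $N(\al)=N(\al,t)$ for $t_k=-\epsilon k$ with $\epsilon>0$ sufficiently small.

\begin{corollary}\label{cor:main}
$S$ is multiplicatively solvable if and only if there are types $\al^1,\dots,\al^m$ of degree zero, supported in $[0,p+q]$, such that their sum fits $S$ and all $N(\al^j)>0$. It is additively solvable if and only if they can be chosen linear.
\end{corollary}
\begin{proof}
For small $\epsilon$, a $0$-stable chain is $t$-semistable and a $t$-semistable chain is $0$-semistable. Apply Proposition \ref{prop:chains}, passing to stable factors or to direct sums. In the additive case the factors are constant subquotients, and so have linear type.
\end{proof}

\begin{example}\rm
We continue Example \ref{ex:11}. Let $\al=\be+\be'$, where $\be$ and $\be'$ are rank one classes $\ell_0$ and $\ell_1$ in positions $0$ and $1$. Then $\<\be',\be\>=0$ and $\<\be,\be'\>=\chi(\ell_1,\ell_0)$. For linear classes the latter is $1-\#\{i\mid b_i>a_i\}$. If it is negative, then $N(\al,\infty)=1$, and by (i) this drops to $0$ as soon as $\slp_t\be'>\slp_t\be$. This agrees with our earlier answer.
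\end{example}

\section{The Inequalities for $U(p,1)$}\label{sec:7}

When $q=1$ we can list the inequalities directly. Define sets of classes by $\cH(0)=\{0\}$ and by the following rule: $\cH(e)$ consists of $0$, $e$, and the $f$ for which $e=f+g$ with $f,g$ non-zero classes of bundles and
\[\chi(f,g-f')\ge0\quad\hbox{for all } f'\in\cH(g).\]

Fix a class $\ell$ of rank one. Call $e$ \emph{markable} if $\rk e\ge2$, or if $\rk e=1$ and $\chi(e,\ell)<0$. In the second case put $m(e)=e$. In the first, let $m(e)$ be the rank one class with $\chi(m(e),\ell)=-1$ whose weight at $z_i$ is the first weight of $e$ strictly after that of $\ell$ in the cyclic order. For markable $e$, let $\cH_\ell(e)$ consist of $0$, the elements of $m(e)+\cH(e-m(e))$, and the non-zero $f$ for which $e=f+g$ with $g$ markable and
\[\chi(f,g-f')\ge0\quad\hbox{for all } f'\in\cH_\ell(g).\]
Degrees in these sets are bounded above, and only classes $f'$ of degree above an explicit bound can violate the conditions. So each test is finite.

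We call $e$ \emph{$\ell$-admissible} if $e=0$, or if $e$ is markable and
\begin{equation}\label{eq:adm}
\begin{array}{ll}
\deg f\le0&\hbox{ for all } f\in\cH_\ell(e),\\[2pt]
\deg (m(e)+f)\le\deg e&\hbox{ for all } f\in\cH(e-m(e)).
\end{array}
\end{equation}
The dual class $e^*$ is obtained by negating the weights and the degree.

\begin{theorem}\label{thm:hyp}
Let $q=1$. Then $S$ is multiplicatively solvable if and only if it is fitted by a type $(e_0,\ell,e_2)$, in positions $0,1,2$, such that either

{\rm(a)} $e_2$ is $\ell$-admissible and $e_0^*$ is $\ell^*$-admissible, or

{\rm(b)} $e_0=0$, $\deg\ell=0$, and $\deg f\le0$ for all $f\in\cH(e_2)$.

\noindent It is additively solvable if and only if there is such a type which is linear.
\end{theorem}

Let $L$ be the line bundle of class $\ell$ and put $M=L\otimes\Om^{-1}$. A \emph{marked bundle} is a bundle with an injection $M\to E$. It is an extension of a sheaf by $M$. So for markable $e$ these form a smooth irreducible stack $\cP_e$, of dimension $\chi(M,e)-\chi(e,e)$. Below, ``general'' means very general.

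Consider the stack of bundles of class $f+g$ together with a subbundle $F$ of class $f$, and let $G$ be the quotient. By \S\ref{ssec:stacks} it is smooth and irreducible, and its dimension exceeds that of the stack of bundles by $\chi(f,g)$. The same holds over $\cP_{f+g}$, with excess
\begin{equation}\label{eq:excess}
\chi(f,g)\ \hbox{ if } M\not\subset F,\qquad\quad
\chi(f,g)-\chi(M,g)\ \hbox{ if } M\subset F .
\end{equation}
Indeed, in the first case the data are $F$, a marked $G$, and an extension of $G/M$ by $F$. In the second they are a marked $F$, a bundle $G$, and an extension of $G$ by $F$. For a general bundle, the excess bounds the dimension of the corresponding family of subbundles.

\begin{lemma}\label{lem:scho}
Let $G$ be a general bundle, or a general marked bundle, of class $g$. Let $F$ be a general bundle of class $f$. Then $\Ext^1(F,G)=0$ if and only if $\chi(F,C)\ge0$ for all quotient bundles $C$ of $G$.
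\end{lemma}
\begin{proof}
Necessity holds since $\Ext^1(F,G)$ maps onto $\Ext^1(F,C)$. For sufficiency we use induction on $\rk g$. If $\Hom(F,G)=0$, take $C=G$. Otherwise let $\psi:F\to G$ be general, with kernel $K$ and image $I$. Let $J$ be the saturation of $I$, and put $T=J/I$ and $C=G/J$.

For fixed $I$, the stack of surjections $F\to I$ has dimension $\chi(F,I)-\chi(F,F)$. For fixed $J$, the subsheaves $I$ vary in a family of dimension $\chi(I,T)\le\chi(F,T)$. So if $J$ varies in $G$ with $\delta$ parameters, then $\dim\Hom(F,G)\le\chi(F,J)+\delta$. Writing $\ext$ for $\dim\Ext^1$, we get
\[\ext(F,G)\le\delta-\chi(F,C).\]

If $G$ is unmarked or $M\not\subset J$, then $\delta\le\chi(J,C)$. Since $[F]-[J]=[K]-[T]$ and $\chi(T,C)\le0$, we obtain $\ext(F,G)\le-\chi(K',C)$ with $K'=K$. If $M\subset J$, then $\delta\le\chi(J/M,C)$. Put $K'=\psi^{-1}(M)$. Then $[F]-[J/M]=[K']-[J/(I+M)]$, and we obtain the same inequality.

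Regard $C$ as marked if $G$ is marked and $M\not\subset J$, and as unmarked otherwise. Let $C^0$ be general in the corresponding stack. A quotient bundle of $C^0$ specializes to a quotient sheaf of $C$. Its torsion-free part is a quotient bundle of $G$, and torsion only increases $\chi(F,\cdot)$. So $C^0$ satisfies the hypothesis, and by induction
\[0=\ext(F,C^0)\ge\ext(K',C^0)\ge-\chi(K',C)\ge\ext(F,G).\]
\end{proof}

\begin{proposition}\label{prop:subs}
$\cH(e)$ is the set of classes of subbundles of a general bundle of class $e$. Likewise $\cH_\ell(e)$ is that set for a general marked bundle.
\end{proposition}
\begin{proof}
Consider the stack of subbundles in the unmarked case, or in the case $M\not\subset F$. If it dominates, then its general fibre is smooth of dimension $\chi(f,g)$, with tangent space $\Hom(F,G)$. So $\Ext^1(F,G)=0$. Conversely, if $\Ext^1(F,G)=0$, the relative Quot scheme is smooth over the base at $F$, and so the stack dominates. Lemma \ref{lem:scho} and induction on the rank now give the stated conditions.

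It remains to treat subbundles containing $M$ when $\rk e\ge2$. Put $m=m(e)$. The choice of its weights, (\ref{eq:chi}) and Serre duality give $\chi(m,e-m)=-\chi(e-m,\ell)=\chi(M,e-m)$. So the second excess in (\ref{eq:excess}) is zero for $f=m$. A line subbundle containing $M$ is unique, and hence this stack dominates $\cP_e$. Thus the saturation of $M$ in a general marked bundle has class $m$, and the quotient is general. This gives $m+\cH(e-m)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:hyp}}\,\,
We apply Proposition \ref{prop:chains}. After an even shift, the odd part of the chain is $L$ in position $1$. Each $E_k$ which is not joined to $L$ by a non-zero map splits off as a semistable bundle of degree zero. If both maps at $L$ vanish we get (b), by Proposition \ref{prop:subs}. Otherwise we add these summands to a term which is joined to $L$.

We are left with chains $(E_0,L,E_2)$ in which $E_2$ is zero or marked, and $E_0^*$ is zero or marked with respect to $\ell^*$. The saturated subchains are $(F_0,0,F_2)$ with $F_0\subset\ker\phi_0$, and $(F_0,L,F_2)$ with $M\subset F_2$. The total degree is zero. So semistability means that all subbundles of $E_2$ have degree $\le0$, that $\deg E_2/F_2\ge0$ whenever $M\subset F_2$, and that the same holds for $E_0^*$. These conditions are open, so we may test them on general marked bundles. By Proposition \ref{prop:subs} they become (\ref{eq:adm}).
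\hfill$\Box$\medskip

For $PU(p,q)$ the product in (\ref{eq:horn}) may be any scalar. Tensoring with a line bundle, we see that the same results apply if we drop the condition $\deg\al=0$ and replace $\deg$ by $\deg-\slp_0(\al)\rk$ in the inequalities.

\begin{example}\rm
Take three classes in $PU(2,1)$ with $S_i^-=\{0\}$ and $S_i^+=\{a_i,b_i\}$, where $0<b_i<a_i<1$. Put $a=\sum a_i$ and $b=\sum b_i$. The type with $e_0=0$, $\deg\ell=0$ and $\deg e_2=a+b-3$ contributes the polytope
\[a+b\le3\le2a-b\le3+3\min_i(a_i-b_i).\]
\end{example}

\section{Other Real Groups}\label{sec:8}

Let $G_\R$ be a connected linear semisimple group, with Cartan decomposition $\g_\R=\k_\R\oplus\p_\R$ and Cartan involution $\vartheta$. We drop the subscript for complexifications. Put $\fu=\k_\R\oplus\sqrt{-1}\,\p_\R$, and let $\ft\subset\k_\R$ be maximal abelian. The roots of $\ft$ in $\g$ divide $\ft^n$ into cells.

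\begin{theorem}\label{thm:gen}
In each cell, the set of $(\la_1,\dots,\la_n)$ with $0\in\sum_iG_\R\cdot\la_i$ is a finite union of relatively closed convex rational polyhedral cones.
\end{theorem}

In place of the linear model we use the following results of Kronheimer, Biquard and Kovalev (\cite{Kr}, \cite{Bi}, \cite{Ko}; see \cite{Bie}, which also treats real orbits). For $\la\in\fu$, let $\mathcal M(\la)$ be the space of solutions $(T_1,T_2,T_3)$ of Nahm's equations on $[0,\infty)$ which converge exponentially to a conjugate of $(0,\la,0)$. It is hyperkaehler, with moment maps $\zeta_a=T_a(0)$. In the first complex structure, $\zeta_2+\sqrt{-1}\zeta_3$ identifies it with the orbit $G\cdot\la$. In the second it is $T^*(G/Q)$, where $Q$ is the parabolic subgroup defined by $\la$, with holomorphic moment map $y=\zeta_3+\sqrt{-1}\zeta_1$. The zero section consists of the constant solutions. The circle rotating $(T_3,T_1)$ acts by scalars on the fibres, with Hamiltonian $\rho=\frac12\int(|T_1|^2+|T_3|^2)$.

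\medskip
\begin{proof}
Nahm's equations give $|T_2|\le|\la|+C\rho$. So $h=|T_1|^2+|T_3|^2$ satisfies $|h'|\le C'(|\la|+\rho)h$, and $h(0)\le2C'(|\la|+\rho)\rho$. Since $G\cdot\la$ is closed, $\rho$ is proper.

The involution $T\mapsto(-\vartheta T_1,\vartheta T_2,-\vartheta T_3)$ is complex conjugation on $G\cdot\la$, and is holomorphic in the second complex structure. So its fixed component $G_\R\cdot\la$ becomes a holomorphic vector bundle over $K/(K\cap Q)$, with fibres embedded in $\p$ by $y$. The product of our $n$ orbits becomes a subbundle $Y\subset B\times\p^n$, where $B$ is a flag manifold. It depends only on the cell.

Now sum $\rho$ and the $\zeta_a$ over the factors. The solutions are the points of $Y$ where $\zeta_2=\zeta_3=0$. The circle rotates $\zeta_3$ into $\zeta_1$. Hence for $x\in\fu\cap\p$, the derivative of $\rho$ along $\sqrt{-1}x\in\p_\R$ is $\pm(\zeta_1,x)$. On $Y$ we have $\zeta_1\in\fu\cap\p$. Minimizing $\rho$ as in Proposition \ref{prop:min}, we find that a solution exists if and only if $\zeta_2$ has a zero on $Z=\{\sum y_i=0\}\subset Y$.

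For $c>0$ the quotient $\rho^{-1}(c)/S^1$ is the compact Kaehler manifold $\P(Y)$, and for $c=0$ it is $B$. We apply the Hilbert-Mumford criterion \cite{GRS}: the closure of a $K$-orbit meets $\zeta_2^{-1}(0)$ if and only if, for each $\xi\in\k_\R$, the limit of $(\zeta_2,\xi)$ along its upward gradient flow is $\ge0$. At the limit point $\xi$ acts on a line in a fibre of $Y$, with some weight $w$. Along this line $(\zeta_2,\xi)-w\rho$ is constant. So the limit is $cw$ plus the value at the underlying point of $B$, which is linear in $(\la_i)$.

After conjugating $\xi$ into $\ft$, these limits are given by one of finitely many rational piecewise linear functions of $\xi$, each depending linearly on $(\la_i,c)$. So each point of $\P(Z)$ or of $B$ is semistable on a closed rational polyhedral cone of parameters, and only finitely many cones occur. At $c=0$ the condition is semistability of the underlying point of $B\subset Z$. Taking the union and projecting away $c$ completes the proof.
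\end{proof}

\appendix
\section{Appendix: Parabolic Bundles}

We recall the standard facts used above; see \cite{GL} and \cite{GHS}.

\subsection{Sheaves}
Fix a finite set of allowed weights at each $z_i$. Parabolic bundles with these weights are the vector bundles on an orbifold projective line, and $\Om$ is its canonical bundle. Coherent sheaves on it satisfy $\Ext^2=0$ and $\Ext^1(E,F)^*=\Hom(F,E\otimes\Om)$. Formula (\ref{eq:chi}) is Riemann-Roch. If $F$ is a bundle and $T$ is torsion, then $\Ext^1(F,T)=0=\Hom(T,F)$.

The degree extends additively to sheaves and is positive on non-zero torsion sheaves. An injection $E\to F\otimes\Om$ of bundles of equal rank gives
\begin{equation}\label{eq:deg}
\deg E\le\deg F+(n-2)\rk E .
\end{equation}

\subsection{Stacks}\label{ssec:stacks}
The stack of sheaves of class $e$ is smooth of dimension $-\chi(e,e)$. It is connected, and hence irreducible. Indeed, any two sheaves of class $e$ contain a common bundle of full rank, and so degenerate to its direct sums with torsion sheaves. These degenerate to sums of simple sheaves, and a full cycle of simple sheaves at $z_i$ deforms to an ordinary point.

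Extensions of a sheaf of class $g$ by one of class $f$ form a vector bundle stack of relative dimension $-\chi(g,f)$ over the product of the two stacks.

\subsection{Chains}\label{ssec:chains}
For chains $E$ and $F$, the groups $\Ext^i(E,F)$ are the hypercohomology of
\[\bigoplus_k{\mathcal H}om(E_k,F_k)\ \xrightarrow{\ [\phi,\,\cdot\,]\ }\ \bigoplus_k{\mathcal H}om(E_k,F_{k+1})\otimes\Om .\]
By Serre duality the Euler characteristic is $\<E,F\>$, and $\Ext^2(E,F)^*$ is the space of collections $\psi_k:F_{k+1}\to E_k$ commuting with $\phi$. Where $\Ext^2(E,E)=0$, the stack of chains is smooth of dimension $-\<E,E\>$. Where $\Ext^2(E,F)=0$, extensions of $E$ by $F$ form a vector bundle stack of relative dimension $-\<E,F\>$. Semistability is an open condition, and Harder-Narasimhan and Jordan-H\"older filtrations exist as usual.

\end{document}
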